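\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\numberwithin{equation}{section}

\newcommand{\cantor}{2^\omega}
\newcommand{\Nzero}{N_{\langle 0\rangle}}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Orthogonal measures and one coin toss]{A co-analytic maximal orthogonal set of measures from one coin toss}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Fischer and T\"ornquist that,
under $V=L$, some maximal set of pairwise orthogonal probability
measures on Cantor space is $\Pi^1_1$. The coding construction of the
earlier proofs is replaced by taking the product of a measure with a
single biased coin.
\end{abstract}

\maketitle

\section{Introduction}

Write $P(\cantor)$ for the Polish space of Borel probability measures
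on Cantor space. Two such measures are {\it orthogonal}, in symbols
$\mu\perp\nu$, when some Borel set $B$ has $\mu(B)=0$ and $\nu(B)=1$.
A set of pairwise orthogonal measures is {\it maximal orthogonal} if
no element of $P(\cantor)$ is orthogonal to all of its members.

By a theorem of Preiss and Rataj \cite{PR}, a maximal orthogonal set
is never analytic; other proofs are in \cite{KS} and \cite{Mejak}.
Fischer and T\"ornquist \cite{FT} showed that it can consistently be
co-analytic, and our aim is to give a simpler proof of their result.

\begin{theorem}[Fischer--T\"ornquist]\label{main}
Assume $V=L$, or just that every real is constructible. Then
$P(\cantor)$ has a maximal orthogonal subset which is (lightface)
$\Pi^1_1$.
\end{theorem}

The argument relativizes without change, giving a $\Pi^1_1(a)$ set
when all reals lie in $L[a]$ for some $a\in\cantor$. It also gives the
version for non-atomic measures proved in \cite{FT}.

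The proof in \cite{FT} uses the method of Miller \cite{Miller}, in
which each member of the set is made to code a countable level of $L$;
Vidny\'anszky \cite{Vid} has turned this method into a general
theorem. For mad families, T\"ornquist \cite{T} found a way around it:
start from a $\Sigma^1_2$ family, choose a witness for each member by
$\Pi^1_1$ uniformization, and code the witness into the member. See
\cite{Millhouse} and \cite{FKLM} for the many later uses of this idea.
Schrittesser and T\"ornquist applied it to measures in
\cite[Lemma 4.2]{ST}, and this yields the simplest earlier proof of
Theorem \ref{main} known to us.

Both \cite{FT} and \cite{ST} code a real into a measure while staying
in its measure class. They first reduce to non-atomic measures. They
then follow a branch through the support of the measure, redistribute
the mass at infinitely many splitting nodes so as to store one bit at
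each, and need to know that the outcome is equivalent to the original
measure and depends definably on the data. The original measure is
itself stored in these bits, and the Dirac measures are put back at
the end.

We keep T\"ornquist's scheme but need none of these steps. The point
is that measure classes do not have to be preserved. We regard the
witness for $\mu$ as a number $t\in(0,1)$ and replace $\mu$ by
\[
(t\delta_0+(1-t)\delta_1)\times\mu,
\]
a measure on $2\times\cantor\cong\cantor$. Its two marginals give back
$t$ and $\mu$, and a maximal orthogonal set remains maximal orthogonal
however the numbers $t$ are chosen. (Making room for a code by passing
to several copies of the underlying space also goes back to \cite{T},
where $\omega$ is replaced by $3\times\omega$.)

\medskip

In \S 2 we fix notation and state the two textbook theorems that we
use, both of which are also needed for the route through \cite{ST}.
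The proof is in \S 3. Two complements, on which the proof does not
depend, are given in \S 4.

\section{Preliminaries}

Let $N_s$ be the set of $x\in\cantor$ that extend $s\in 2^{<\omega}$.
As in \cite{FT}, we identify a measure $\mu$ with the point
$(\mu(N_s))_s$ of $[0,1]^{2^{<\omega}}$. This makes $P(\cantor)$ a
perfect recursively presented Polish space, and lightface notions
refer to this presentation. Orthogonality is arithmetical, because
\[
\mu\perp\nu\iff(\forall n)(\exists\text{ clopen }C)\
\mu(C)+\nu(\cantor\setminus C)<2^{-n}.
\]
For $\Rightarrow$, approximate a set witnessing $\mu\perp\nu$ by
clopen sets with respect to $\mu+\nu$. For $\Leftarrow$, if $C_n$
works for $n$ then $\limsup_n C_n$ witnesses $\mu\perp\nu$, by the
Borel--Cantelli lemma.

The first classical fact, due to G\"odel and Addison, is that the
reals of $L$ have a good $\Sigma^1_2$ wellordering; see
\cite[25.26 and 25.27]{Jech}. We state it for $P(\cantor)$, which like
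every perfect recursively presented space is $\Delta^1_1$ isomorphic
to $\omega^\omega$ \cite[\S 3E]{Mos}.

\begin{fact}\label{good}
If every real is constructible, then $P(\cantor)$ has a $\Delta^1_2$
wellordering $\prec$ of type $\omega_1$ such that the set of sequences
$(\nu_n)\in P(\cantor)^\omega$ whose range is an initial segment of
$\prec$ is $\Sigma^1_2$.
\end{fact}

The second is the Novikov--Kond\^o--Addison uniformization theorem
\cite[4E.4]{Mos}: for a recursively presented space $X$, every
$\Pi^1_1$ subset of $X\times\omega^\omega$ contains a $\Pi^1_1$ graph
of a partial function with the same projection to $X$. Continued
fractions identify $\omega^\omega$, recursively in both directions,
with the $\Pi^0_2$ set of irrationals in $(0,1)$. Since $\Sigma^1_2$
sets are projections of $\Pi^1_1$ sets, we get the following form.

\begin{fact}\label{unif}
If $A\subseteq P(\cantor)$ is $\Sigma^1_2$, then there is a $\Pi^1_1$
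set $F\subseteq P(\cantor)\times\R$ which is the graph of a function
from $A$ to $(0,1)$.
\end{fact}

\section{Proof of the main theorem}

We begin with the usual greedy construction (compare
\cite[\S 3]{FT}).

\begin{prop}\label{greedy}
If every real is constructible, then $P(\cantor)$ has a $\Sigma^1_2$
maximal orthogonal subset.
\end{prop}

\begin{proof}
Take $\prec$ from Fact \ref{good} and define $A$ by recursion along
it:
\begin{equation}\label{rec}
\mu\in A\iff(\forall\nu\in A)\,(\nu\prec\mu\rightarrow\nu\perp\mu).
\end{equation}
The members of $A$ are pairwise orthogonal, and each measure outside
$A$ fails to be orthogonal to one of them. So $A$ is maximal
orthogonal.

Suppose that the range of $(\nu_n)$ is an initial segment of $\prec$.
By induction along $\prec$, the set $\{n:\nu_n\in A\}$ is the unique
$I\subseteq\omega$ such that for all $n$,
\begin{equation}\label{local}
n\in I\iff(\forall m\in I)\,(\nu_m\prec\nu_n\rightarrow\nu_m\perp\nu_n).
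\end{equation}
Every measure lies in a countable initial segment. Hence $\mu\in A$ if
and only if there are a sequence $(\nu_n)$ whose range is an initial
segment and a set $I$ satisfying \eqref{local}, such that $\mu=\nu_n$
for some $n\in I$. By Fact \ref{good} this condition is $\Sigma^1_2$.
\end{proof}

\noindent{\it Adding a coin toss.} Let $S:\cantor\to\cantor$ be the
shift, which deletes the first bit, and for $\nu\in P(\cantor)$ let
$S\nu$ be the measure $B\mapsto\nu(S^{-1}B)$. For $\mu\in P(\cantor)$
and $t\in[0,1]$ define $\mu^t\in P(\cantor)$ by
\[
\mu^t(B)=t\,\mu(B_0)+(1-t)\,\mu(B_1),
\qquad\text{where } B_i=\{x: i^\smallfrown x\in B\}.
\]
Thus under $\mu^t$ the first bit is $0$ with probability $t$, and the
rest of the sequence is independent of it and has law $\mu$. In
particular,
\begin{equation}\label{decode}
\mu^t(\Nzero)=t\qquad\text{and}\qquad S(\mu^t)=\mu.
\end{equation}

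\begin{lemma}\label{coin}
If $\mu,\nu\in P(\cantor)$ and $0<t<1$, then $\mu^t\perp\nu$ if and
only if $\mu\perp S\nu$.
\end{lemma}

\begin{proof}
If $\mu(B)=0$ and $S\nu(B)=1$, then $\mu^t(S^{-1}B)=0$ and
$\nu(S^{-1}B)=1$. Conversely, suppose $\mu^t(B)=0$ and $\nu(B)=1$, and
put $C=B_0\cup B_1$. Then $\mu(C)=0$ since $0<t<1$, and $S\nu(C)=1$
since $B\subseteq S^{-1}C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A$ be a $\Sigma^1_2$ maximal orthogonal set, as given by
Proposition \ref{greedy}. Take $F$ from Fact \ref{unif} and put
\[
A^*=\{\mu^t:(\mu,t)\in F\}.
\]

{\it $A^*$ is orthogonal.} Let $(\mu,t)$ and $(\eta,u)$ be distinct
elements of $F$. As $F$ is a function on $A$, the measures $\mu$ and
$\eta$ are distinct members of $A$. So $\mu\perp\eta=S(\eta^u)$, and
Lemma \ref{coin} gives $\mu^t\perp\eta^u$.

{\it $A^*$ is maximal.} If $\nu$ were orthogonal to every member of
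$A^*$, then by Lemma \ref{coin} the measure $S\nu$ would be orthogonal
to every member of $A$.

{\it $A^*$ is $\Pi^1_1$.} By \eqref{decode},
\[
\nu\in A^*\iff \bigl(S\nu,\nu(\Nzero)\bigr)\in F\ \wedge\
\nu=(S\nu)^{\nu(\Nzero)}.
\]
The map $\nu\mapsto(S\nu,\nu(\Nzero))$ is recursive, since
$S\nu(N_s)=\nu(N_{0^\smallfrown s})+\nu(N_{1^\smallfrown s})$. So the
first conjunct is $\Pi^1_1$. The second says that
$\nu(N_{0^\smallfrown s})=\nu(\Nzero)\cdot S\nu(N_s)$ for all
$s\in2^{<\omega}$, which is $\Pi^0_1$.
\end{proof}

\section{Final remarks}

Constructibility was used only to obtain $A$. The passage from $A$ to
$A^*$ therefore reproves, in ZFC, the result of \cite[Lemma 4.2]{ST}
that a $\Sigma^1_2$ maximal orthogonal set yields a $\Pi^1_1$ one.

Fischer and T\"ornquist derive Theorem \ref{main} from its analogue
for the set $P_c(\cantor)$ of non-atomic measures
\cite[Theorem 3.1]{FT}. The proof above covers this case as well.

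\begin{prop}
If every real is constructible, then some $\Pi^1_1$ subset of
$P_c(\cantor)$ is maximal among the orthogonal subsets of
$P_c(\cantor)$.
\end{prop}

\begin{proof}
By K\"onig's lemma, $\mu$ is non-atomic exactly when
$\max_{s\in2^n}\mu(N_s)\to0$, so $P_c(\cantor)$ is arithmetical. Add
the conjuncts $\mu\in P_c(\cantor)$ and $\nu_n\in P_c(\cantor)$ to the
right sides of \eqref{rec} and \eqref{local} respectively. This gives
a $\Sigma^1_2$ set $A$ which is maximal orthogonal within
$P_c(\cantor)$, and as before $A^*$ is orthogonal and $\Pi^1_1$. Since
$S$ is two-to-one, $\nu$ is non-atomic if and only if $S\nu$ is. Hence
$A^*\subseteq P_c(\cantor)$, and the proof of maximality works within
$P_c(\cantor)$.
\end{proof}

Unlike the codings of \cite{FT} and \cite{ST}, the map
$\mu\mapsto\mu^t$ in general changes measure classes. This is
irrelevant to Theorem \ref{main}, but if one wishes to keep the
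classes it is still enough to adjust a single weight.

\begin{prop}
Let $A\subseteq P(\cantor)$ be a $\Sigma^1_2$ set containing no Dirac
measure. Then each member of $A$ can be replaced by one measure with
the same null sets in such a way that the resulting set is $\Pi^1_1$.
\end{prop}

\begin{proof}
The non-Dirac measures form a $\Sigma^0_1$ set $D$. For $\mu\in D$
there is a longest $s$ with $\mu(N_s)=1$. Put
$b(\mu)=\mu(N_{s^\smallfrown0})\in(0,1)$, and for $0<t<1$ let
\[
r(\mu,t)=t\,\mu(\,\cdot\mid N_{s^\smallfrown0})
+(1-t)\,\mu(\,\cdot\mid N_{s^\smallfrown1}).
\]
The maps $b$ and $r$ are $\Delta^1_1$, the measure $r(\mu,t)$ has the
same null sets as $\mu$, and $b(r(\mu,t))=t$. Take $F$ from Fact
\ref{unif} and a $\Delta^1_1$ bijection
$h=(h_0,h_1):(0,1)\to P(\cantor)\times\R$. Each $\mu\in A$ equals
$h_0(t)$ for exactly one $t$ with $h(t)\in F$. The set
$\{r(h_0(t),t):h(t)\in F\}$ is $\Pi^1_1$, since $\nu$ belongs to it if
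and only if $\nu\in D$ and the number $t=b(\nu)$ satisfies
$h(t)\in F$ and $\nu=r(h_0(t),t)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{FKLM}
V.~Fischer, Y.~Khomskii, Y.~Li and J.~Millhouse, \emph{Functional
projection and complexity reduction}, preprint (2026),
arXiv:2610.17455.

\bibitem{FT}
V.~Fischer and A.~T\"ornquist, \emph{A co-analytic maximal set of
orthogonal measures}, J. Symbolic Logic \textbf{75} (2010), no.~4,
1403--1414; arXiv:0908.1605.

\bibitem{Jech}
T.~Jech, \emph{Set theory}, third millennium edition, Springer, 2003.

\bibitem{KS}
A.~S. Kechris and N.~E. Sofronidis, \emph{A strong generic ergodicity
property of unitary and self-adjoint operators}, Ergodic Theory Dynam.
Systems \textbf{21} (2001), 1459--1479.

\bibitem{Mejak}
S.~Mejak, \emph{Orthogonality of measures and states},
arXiv:2204.02767.

\bibitem{Miller}
A.~W. Miller, \emph{Infinite combinatorics and definability}, Ann.
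Pure Appl. Logic \textbf{41} (1989), 179--203.

\bibitem{Millhouse}
J.~Millhouse, \emph{Reducing projective complexity: an overview},
manuscript, University of Vienna.

\bibitem{Mos}
Y.~N. Moschovakis, \emph{Descriptive set theory}, second edition,
American Mathematical Society, 2009.

\bibitem{PR}
D.~Preiss and J.~Rataj, \emph{Maximal sets of orthogonal measures are
not analytic}, Proc. Amer. Math. Soc. \textbf{93} (1985), 471--476.

\bibitem{ST}
D.~Schrittesser and A.~T\"ornquist, \emph{Definable maximal discrete
sets in forcing extensions}, Math. Res. Lett. \textbf{25} (2018),
no.~5, 1591--1612; arXiv:1510.08781.

\bibitem{T}
A.~T\"ornquist, \emph{$\Sigma^1_2$ and $\Pi^1_1$ mad families},
J. Symbolic Logic \textbf{78} (2013), no.~4, 1181--1182.

\bibitem{Vid}
Z.~Vidny\'anszky, \emph{Transfinite inductions producing coanalytic
sets}, Fund. Math. \textbf{224} (2014), 155--174; arXiv:1209.4267.

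\end{thebibliography}

\end{document}
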